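\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\up}{\upsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The algebraic classification of vector-valued modular forms]{The exact range of the algebraic classification of vector-valued modular forms}
\author{Claude}
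\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03, 11F99, 14H60, 34M50}

\begin{abstract}
The Hilbert-Poincar\'e series of the module of holomorphic vector-valued modular forms, in any real weight, is determined for every representation $\rho$ of the modular group such that the minimal polynomial of $\rho(T)$ has degree less than six. No irreducibility, semisimplicity or bound on the dimension is assumed. The formula obtained is shown to hold, on a natural class of representations, exactly when any algebraic formula does. This rests on a Brill-Noether existence theorem, valid for every conjugacy class of $\rho(T)$, which produces Zariski dense sets of representations with unexpected modular forms. In particular, each minimal weight which occurs among the irreducible representations with given local monodromy occurs on a Zariski dense set, and all of them occur among the conjugates of one representation under automorphisms of $\C$.
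\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\rho$ be a $d$-dimensional representation of $\G=SL_2(\Z)$, let $\up$ be a multiplier system of real weight, and put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The holomorphic vector-valued modular forms for $(\rho,\up)$ make up a free graded module $\cH(\rho,\up)$ of rank $d$ over $\C[E_4,E_6]$ \cite{MM,G,CF}. Its structure is therefore given by its Hilbert-Poincar\'e series, that is, by the dimensions of the weight spaces $\cH(k,\rho,\up)$. Marks \cite{Ma} computed this series for irreducible, $T$-unitarizable $\rho$ of dimension less than six, assuming in dimensions four and five that $\rho$ is \emph{$T$-determined}. He also asked for a determination of the series, and above all of the minimal weight, from invariants of $\rho$ in any dimension.

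The hypotheses on $\rho(T)$ in that classification have since been removed, by Gannon \cite{G} and, using \cite{CF}, by Franc and Mason \cite{FM}. The latter paper also bounds the weights of the generators, and their multiplicities, in every dimension. Irreducibility is harder to dispense with, because $\rho\mapsto\cH(\rho,\up)$ is not an exact functor. Reducible indecomposable representations were treated in dimension two in \cite{MM}, and in dimension three in \cite{CHMY}; see also \cite{LWZ} for completely reducible representations of dimension three with other cusp conditions.

We prove three things. The first (Theorem \ref{thm:five}) is the formula
\begin{equation}\label{eq:formula}
\dim\cH(k,\rho,\up)=\max_{\sigma\subseteq\rho}\chi_k(\sigma),
\end{equation}
valid in all weights whenever the minimal polynomial of $\rho(T)$ has degree less than six. Here $\sigma$ runs over all subrepresentations, including $0$ and $\rho$, and $\chi_k$ is the explicit Euler characteristic \eqref{eq:chi}. This covers every representation of dimension less than six, so it contains the dimension formulas of \cite{Ma}, and it places no bound on $d$.

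The second result shows what happens beyond this range. Fix arbitrary conjugacy classes for $\rho(S)$, $\rho(ST)$ and $\rho(T)$, and let $2g$ be the dimension of the moduli space of irreducible representations with these classes. If $a,b$ are positive integers with $a-b=\chi_k$ and $ab\leq g$, then the $\rho$ with $\dim\cH(k,\rho,\up)\geq a$ are \emph{Zariski dense} in every component of that space (Theorem \ref{thm:dense}). From this we obtain the complete list of minimal weights, and we find that each of them is attained on a Zariski dense set. Indeed they are all attained by conjugates of a single representation under automorphisms of $\C$ which preserve the three classes (Theorem \ref{thm:min}). For example, once the classes are fixed, the monodromy of monic modular differential equations obeys no further algebraic constraint (Corollary \ref{cor:cyclic}).

The third result (Theorem \ref{thm:dichotomy}) combines the other two. Take any class of representations which is closed under subquotients and under changes of $\rho$ preserving the three conjugacy classes. Then either \eqref{eq:formula} holds throughout the class, or $\dim\cH(k,\rho,\up)$ is not a constructible function of $\rho$ there, and we give a criterion which decides between the two. Thus \eqref{eq:formula} answers the question of \cite{Ma} on every such class where an algebraic answer exists. We do not prove that every Hilbert-Poincar\'e series which occurs, as opposed to every minimal weight, does so on a Zariski dense set.

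Several of the ideas are borrowed. The use of vector bundles and Serre duality follows \cite{G,CF}. Lemma \ref{lem:laffey} is a differential version of Laffey's argument on commutators of rank one \cite{La}. The proof of Theorem \ref{thm:dense} is modelled on the proof of the existence of special divisors due to Kempf and to Kleiman and Laksov (see \cite[Ch VII]{ACGH}), with Goldman's symplectic form \cite{Go} in place of the theta divisor. That this form is logarithmic, and comes from $K_2$, is familiar from the work of Fock and Goncharov \cite{FG}; see also \cite{Sh}. The closest density statement known to us is the theorem of Dumas and Kent \cite{DK} on holonomies of projective structures, which concerns rank two and is proved differently.

Section \ref{sec:prelim} fixes notation and develops the deformation theory we need. Formula \eqref{eq:formula} is proved in Section \ref{sec:five}, and the density theorem and its consequences in Section \ref{sec:arb}. Section \ref{sec:range} contains the dichotomy. An Appendix works out an example in dimension six, which shows that the bound in Theorem \ref{thm:five} is sharp.

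\section{Preliminaries}\label{sec:prelim}
Fix a multiplier system $\up$ in weight $k\in\mathbb R$, and let $\rho:\G\to GL_d(\C)$ be any representation. Write $\up(T)\rho(T)=e^{2\pi i\Lambda}$, where the eigenvalues of $\Lambda$, the \textbf{exponents}, have real part in $[0,1)$. The matrix $\Lambda$ is a polynomial in $\rho(T)$, so it is compatible with subrepresentations and quotients. With $q=e^{2\pi iz}$, the space $\cH(k,\rho,\up)$ consists of the holomorphic $F:\HH\to\C^d$ such that $F|^\up_k\gamma=\rho(\gamma)F$ for all $\gamma\in\G$, and $q^{-\Lambda}F$ is holomorphic at $q=0$. This is the definition of \cite{CF}. For $T$-unitarizable $\rho$ it agrees with that of \cite{Ma}.

Let $\up_k$ be the multiplier system of $\eta^{2k}$. Then $\up\up_k^{-1}$ is a character, and $\eta^{-2k}F$ transforms in weight zero under the representation $\rho_k=\up\up_k^{-1}\rho$. The direct summand on which $\rho_k(-I)=-I$ has no forms with weight in $k+2\Z$. \emph{We therefore assume throughout that $\rho_k(-I)=I$}, and consider only the weights in $k+2\Z$. The other summand is covered by replacing $k$ with $k+1$.

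Let $s_j$ $(j=0,1)$ be the multiplicity of $(-1)^j$ as an eigenvalue of $\rho_k(S)$, and $r_j$ $(j=0,1,2)$ that of $e^{-2\pi ij/3}$ as an eigenvalue of $\rho_k(ST)$. Let $c_T$ be the dimension of the centralizer of $\rho(T)$. We define
\begin{align}
\chi_k(\rho)&=d+\frac{dk}{12}-\tr\Lambda-\frac{s_1}{2}-\frac{r_1+2r_2}{3},\label{eq:chi}\\
2g(\rho)&=2+d^2-\sum_j s_j^2-\sum_j r_j^2-c_T.\label{eq:g}
\end{align}
The number $g$ does not depend on $k$. We omit $k$ and $\rho$ from the notation when they are understood.

\subsection{The vector bundle of a representation}
Let $\PP^1$ be the $j$-line, and $Y\subset\PP^1$ the complement of the cusp and the two elliptic points. The representation $\rho_k$ defines a local system on $Y$. Let $\cV=\cV_k(\rho)$ be the sheaf on $\PP^1$ whose sections over an open set are the holomorphic functions $f$ on its preimage in $\HH$ with $f(\gamma z)=\rho_k(\gamma)f(z)$. If the set contains the cusp, we require in addition that $q^{-L}f$ be holomorphic at $q=0$, where $L=\Lambda-k/12$.

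This is a vector bundle of rank $d$. At the cusp, the columns of $q^L$ are a frame. At an elliptic point, let $w$ be a coordinate on $\HH$ in which the stabilizer acts linearly. A frame is then given by the functions $w^jv$, where $v$ runs through a basis of the eigenspace counted by $s_j$, respectively $r_j$. These frames show that $\rho\mapsto\cV_k(\rho)$ is exact. They also show that differentiation is a logarithmic connection on $\cV$ whose residues have traces $\tr L$, $s_1/2$ and $(r_1+2r_2)/3$. The degree of $\cV$ is minus the sum of these traces. Writing $h^i(\rho)=\dim H^i(\PP^1,\cV)$, we conclude that
\[
h^0(\rho)=\dim\cH(k,\rho,\up),\qquad h^0(\rho)-h^1(\rho)=\chi_k(\rho).
\]

By Serre duality, $H^1(\cV)^*=H^0(\cV^*\otimes\Omega^1)$. In the frames above, one sees that the elements $\psi$ of this space are the equivariant row vectors of holomorphic $1$-forms on $\HH$ such that $\psi q^L/dq$ is holomorphic at $q=0$. Thus $\eta^{-2k}\psi/dz$ is a cusp form of weight $2-k$ for the dual of $(\rho,\up)$.

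The values of $f\in H^0(\cV)$ generate a subrepresentation of $\rho$, and we say that $f$ \textbf{spans} if this is all of $\rho$. Likewise $\psi\in H^1(\cV)^*$ spans if its values generate the dual space. If $\rho$ is irreducible, then every nonzero $f$ or $\psi$ spans.

\subsection{Representations of fixed local type}\label{subsec:type}
Two representations have the same \textbf{local type} if their values at each of $S$, $T$, $ST$ are conjugate. They then have the same $\chi_k$ and $g$. We call $\rho$ a \textbf{Schur} representation if its endomorphisms are scalars. This is a Zariski open condition, satisfied by all irreducible $\rho$.

Fix a Schur representation $\rho^0$, and let $X\subset\mathrm{Hom}(\G,GL_d(\C))$ be the variety of Schur representations of the same local type. Let $\wX$ be the variety of tuples $(\rho,g_S,g_T,g_{ST})$ with $\rho\in X$ and $\rho(\gamma)=g_\gamma\rho^0(\gamma)g_\gamma^{-1}$ for $\gamma=S,T,ST$. It is open in the fiber over $I$ of the map
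\[
GL_d^3\to SL_d,\qquad(g_S,g_T,g_{ST})\mapsto\rho(S)\rho(T)\rho(ST)^{-1}.
\]
The cokernel of the differential is dual to the space of traceless endomorphisms of $\rho$, which is zero. Hence $\wX$ is smooth. It is a principal bundle over $X$ under a product of three centralizers, which is a connected group. So $X$ is smooth, and questions of irreducibility, density and codimension may be settled on $\wX$.

The matrices $g_\gamma$ identify the local system of $\rho_k$ with that of $\rho^0_k$ on a punctured disk around each point of $\PP^1\setminus Y$. They also identify $\cV_k(\rho)$ with $\cV^0=\cV_k(\rho^0)$ on the full disks. The bundles $\cV_k(\rho)$ therefore form a holomorphic vector bundle on $\wX\times\PP^1$, again denoted by $\cV$. It is pulled back from $\cV^0$ over the three disks, and it is trivial on $\wX\times\{y\}$ for every $y$.

Write $\ad\rho$ for the local system of endomorphisms on $Y$. First-order deformations of a local system, trivialized near the punctures, are classified by $H^1_c(Y,\ad\rho)$. Thus there is a surjection
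\begin{equation}\label{eq:tangent}
T_x\wX\to H^1_c(Y,\ad\rho),\qquad v\mapsto[\zeta_v],
\end{equation}
where $\zeta_v$ is a closed $1$-form of compact support. The Kodaira-Spencer class of $\cV$ along $v$ is, up to sign, the class of $\zeta_v^{0,1}$.

The pairing $\int_Y\tr(\zeta\wedge\zeta')$ between $H^1_c(Y,\ad\rho)$ and $H^1(Y,\ad\rho)$ is perfect. It induces a symplectic form on the image $H^1_!$ of the first group in the second. For Schur $\rho$, both groups have dimension $d^2+1$, since $Y$ has Euler characteristic $-1$. The kernel of the map between them is the sum of the three centralizers modulo the scalars. Comparing with \eqref{eq:g}, we find
\begin{equation}\label{eq:2g}
\dim H^1_!=2g\qquad\text{for Schur }\rho.
\end{equation}

\subsection{Products of forms of complementary weight}
\begin{lem}\label{lem:laffey}
Let $\phi$ be a holomorphic $d\times d$ matrix function on $\HH$ with constant characteristic polynomial. Suppose that $d\phi=f\psi$, with $f$ a column of holomorphic functions and $\psi$ a row of holomorphic $1$-forms. Then every value of $\psi$ annihilates every value of $f$.
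\end{lem}

\begin{proof}
We use induction on $d$, and may assume that $f$ and $\psi$ are nonzero. Then $\phi$ is not constant, so after subtracting an eigenvalue we may assume that $\phi$ is everywhere singular but not identically zero. Work on a disk where it has constant nonzero rank. A holomorphic section $v$ of $\ker\phi$ satisfies $\phi\,dv=-f\psi(v)$. If $\psi(v)=0$ for all such $v$, then $\ker\phi$ is stable under differentiation, and so is a constant subspace. Otherwise $f$ lies in $\im\phi$ on a smaller disk. In that case the identity $d(\phi u)=f\psi(u)+\phi\,du$ shows that $\im\phi$ is constant there.

By analytic continuation, in both cases there is a subspace $0\neq K\neq\C^d$ preserved by every $\phi(z)$. It is also preserved by $f\psi$. Hence either $f$ takes values in $K$, or $\psi$ vanishes on $K$. The induction hypothesis, applied to $K$ in the first case and to $\C^d/K$ in the second, finishes the proof.
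\end{proof}

For $f\in H^0(\cV)$ and $\psi\in H^1(\cV)^*$, the product $f\psi$ is a holomorphic $1$-form on $Y$ with values in $\ad\rho$. It has a class $[f\psi]\in H^1(Y,\ad\rho)$.

\begin{lem}\label{lem:petri}
The classes $[f\psi]$ generate an isotropic subspace of $H^1_!$. If $f$ and $\psi$ are nonzero and one of them spans, then $[f\psi]\neq0$.
\end{lem}

\begin{proof}
Near the cusp, $f\psi=q^L\bigl(\sum_{n\geq1}N_nq^n\bigr)q^{-L}\,dq/q$. A function $\phi=q^L\bigl(\sum_n\phi_nq^n\bigr)q^{-L}$ is a primitive of it exactly when
\begin{equation}\label{eq:rec}
n\phi_n+[L,\phi_n]=N_n\qquad(n\in\Z),
\end{equation}
where $N_n=0$ for $n\leq0$. The eigenvalues of $[L,\cdot\,]$ have real part in $(-1,1)$, so \eqref{eq:rec} determines $\phi_n$ for $n\neq0$. In particular there is a convergent primitive with $\phi_n=0$ for $n\leq0$. At an elliptic point of $\HH$, the primitive which vanishes there is equivariant for the stabilizer. So $f\psi$ is exact near each puncture, and $[f\psi]\in H^1_!$.

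By Stokes' theorem, the pairing of $[f\psi]$ with a second class $[f'\psi']$ is a multiple of the sum of the residues of the forms $\tr(\phi f'\psi')$, where $\phi$ runs over the three local primitives. These forms are holomorphic in $q$ or in $w$, so the residues vanish.

Suppose now that $[f\psi]=0$. Then $f\psi=d\phi$ for an equivariant function $\phi$, which is holomorphic on all of $\HH$ because $f\psi$ is. By \eqref{eq:rec} we have $\phi_n=0$ for $n<0$. The coefficients of the characteristic polynomial of $\phi$ are therefore holomorphic on $\PP^1$, hence constant. By Lemma \ref{lem:laffey}, if one of $f,\psi$ spans then the other is zero.
\end{proof}

\begin{cor}\label{cor:bound}
Let $\rho$ be a Schur representation. If some $f\in H^0(\cV)$ spans, then $h^1\leq g$ and $\chi_k\geq1-g$. If some $\psi\in H^1(\cV)^*$ spans, then $h^0\leq g$ and $\chi_k\leq g-1$.
\end{cor}

\begin{proof}
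In the first case $\psi\mapsto[f\psi]$ embeds $H^1(\cV)^*$ as an isotropic subspace of $H^1_!$. Now use \eqref{eq:2g} and $h^0\geq1$. The second case is symmetric.
\end{proof}

\begin{lem}\label{lem:codim}
Let $U\subset X$ be open. Assume one of the following for all $\rho\in U$:
\begin{enumerate}
\item $\chi_k\leq0$, and every nonzero element of $H^0(\cV)$ spans;
\item $\chi_k\geq0$, and every nonzero element of $H^1(\cV)^*$ spans.
\end{enumerate}
Then the $\rho\in U$ with $h^0(\rho)>\max(0,\chi_k)$ form a closed analytic subset, which is empty or of pure codimension $|\chi_k|+1$.
\end{lem}

\begin{proof}
Assume (1), and let $x\in\wX$ lie over a point of this subset. Near $x$, the cohomology of the fibers of $\cV$ is given by the kernel and cokernel of a holomorphic family of linear maps $\delta(y):H^0(\cV_x)\to H^1(\cV_x)$. Here $\delta(x)=0$, and the derivative of $\delta$ at $x$ is cup product with the Kodaira-Spencer class. Up to a nonzero constant, then,
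\[
\langle\psi,d\delta(v)f\rangle=\int_Y\tr(\zeta_v\wedge f\psi).
\]
By \eqref{eq:tangent}, Poincar\'e duality and Lemma \ref{lem:petri}, the map $v\mapsto d\delta(v)f$ is surjective for each $f\neq0$. So the set of pairs $(y,[f])$ with $\delta(y)f=0$ is smooth of dimension $\dim\wX+\chi_k-1$ over a neighborhood of $x$. Its image is the locus where $\delta$ is not injective, which thus has codimension at least $1-\chi_k$. Since this locus is determinantal, each of its components has codimension at most $1-\chi_k$. Under (2), apply the same argument to the transpose of $\delta$.
\end{proof}

\section{Degree less than six}\label{sec:five}
Write $\mu_k(\rho)=\max_{\sigma\subseteq\rho}\chi_k(\sigma)$ for the right side of \eqref{eq:formula}. For each subrepresentation $\sigma$ we have $h^0(\rho)\geq h^0(\sigma)\geq\chi_k(\sigma)$. Hence $h^0(\rho)\geq\mu_k(\rho)$ always holds.

\begin{defn}
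A representation $\rho$ is \textbf{ordinary} in weight $k$ if $h^0(\rho)=\mu_k(\rho)$, and \textbf{special} otherwise. It is \textbf{balanced} in weight $k$ if it is a Schur representation and
\begin{equation}\label{eq:bal}
\chi_k(\sigma)<\max(0,\chi_k(\rho))\qquad\text{for all subrepresentations }0\neq\sigma\neq\rho.
\end{equation}
\end{defn}

Irreducible representations are balanced in every weight. A balanced $\rho$ has $\mu_k(\rho)=\max(0,\chi_k(\rho))$.

\begin{lem}\label{lem:minimal}
Suppose that all subquotients of $\rho$ of smaller dimension are ordinary in weight $k$.
\begin{enumerate}
\item Assume \eqref{eq:bal}. If $\chi_k(\rho)\leq0$, every nonzero element of $H^0(\cV)$ spans. If $\chi_k(\rho)\geq0$, every nonzero element of $H^1(\cV)^*$ spans.
\item If $\rho$ is special, then it is balanced and $|\chi_k(\rho)|<g(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\chi_k(\rho)\leq0$, each proper subrepresentation $\sigma$ has $h^0(\sigma)=\mu_k(\sigma)=0$. So no nonzero $f$ takes its values in $\sigma$.

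If $\chi_k(\rho)\geq0$, then $\mu_k(\rho)=\chi_k(\rho)$. Since $\chi_k$ is additive, it follows that $\mu_k(\rho/\sigma)=\chi_k(\rho/\sigma)$ for every $\sigma$. For $\sigma\neq0$ the quotient is ordinary, so $h^1(\rho/\sigma)=0$. Thus no nonzero $\psi$ annihilates $\sigma$.

(2) Suppose that the maximum $\mu_k(\rho)$ is attained at some $\sigma\neq0,\rho$. Then $h^0(\rho/\sigma)=\mu_k(\rho/\sigma)=0$, and hence
\[
h^0(\rho)=h^0(\sigma)=\mu_k(\sigma)=\mu_k(\rho),
\]
contrary to hypothesis. This proves \eqref{eq:bal}. Since $\rho$ is special, $h^0(\rho)>\max(0,\chi_k(\rho))$, so both $h^0(\rho)$ and $h^1(\rho)$ are positive.

Assume $\chi_k(\rho)\leq0$, and pick $f\neq0$ in $H^0(\cV)$. If $u$ is a singular endomorphism of $\rho$, then $uf$ does not span. By (1) we get $uf=0$, and then $u=0$ because $f$ spans. Subtracting an eigenvalue from an arbitrary endomorphism, we see that $\rho$ is a Schur representation. Corollary \ref{cor:bound} now gives $|\chi_k|\leq g-1$. If $\chi_k(\rho)\geq0$, argue in the same way with $\psi$ and $\psi u$.
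\end{proof}

\begin{thm}\label{thm:five}
Let $\rho$ be a representation of any dimension, such that the minimal polynomial of $\rho(T)$ has degree less than six. Then
\[
\dim\cH(k,\rho,\up)=\max_{\sigma\subseteq\rho}\chi_k(\sigma)
\]
in every weight $k$. Consequently $\cH(\rho,\up)$ has exactly
\[
\mu_k(\rho)-\mu_{k-4}(\rho)-\mu_{k-6}(\rho)+\mu_{k-10}(\rho)
\]
free generators of weight $k$.
\end{thm}

\begin{proof}
Consider a representation of dimension $d\geq1$ whose value $A$ at $T$ satisfies a polynomial of degree $n$. The numbers
\[
d_{\alpha,i}=\dim\ker(A-\alpha)^i-\dim\ker(A-\alpha)^{i-1}\qquad(\alpha\in\C,\ i\geq1)
\]
have sum $d$, at most $n$ of them are nonzero, and $c_T=\sum d_{\alpha,i}^2$. Three applications of the Cauchy-Schwarz inequality in \eqref{eq:g} give
\begin{equation}\label{eq:cs}
2g-2\leq d^2\left(1-\frac12-\frac13-\frac1n\right).
\end{equation}
So every nonzero subquotient of $\rho$ has $g<1$. If $\rho$ were special in weight $k$, a special subquotient of least dimension would be a Schur representation with $g\geq1$, by Lemma \ref{lem:minimal}. This contradiction proves the formula. The number of generators is found by multiplying the Hilbert-Poincar\'e series by $(1-t^4)(1-t^6)$.
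\end{proof}

For irreducible $\rho$ the formula reads $\dim\cH(k,\rho,\up)=\max(0,\chi_k(\rho))$, which is the form given to the results of \cite{Ma} in \cite{G,FM}. To see it at work on a reducible example, let $\up$ be trivial, and let $\rho$ be indecomposable with composition factors $\mathbf 1$ and $\up_{10}$. These have $\chi_0=1$ and $\chi_0=-1$ respectively. If $\mathbf1$ is the subrepresentation, then $\mu_0=1$ and the generators have weights $0$ and $10$. If it is the quotient, then $\mu_0=0$ and the weights are $4$ and $6$ (cf.\ \cite{MM}).

In degree six the formula can fail in only one weight.

\begin{cor}\label{cor:six}
Suppose that the minimal polynomial of $\rho(T)$ has degree six, and let $\lambda$ be the sum of the exponents which correspond to its six roots, counted with multiplicity. Then \eqref{eq:formula} holds for all $k\neq2\lambda-5$.
\end{cor}

\begin{proof}
Let $\sigma$ be a special subquotient of least dimension $e$. By Lemma \ref{lem:minimal} and \eqref{eq:cs}, we have $g(\sigma)=1$ and $\chi_k(\sigma)=0$, and equality holds in \eqref{eq:cs}. So $\sigma$ has $s_j=e/2$ and $r_j=e/3$, and its six numbers $d_{\alpha,i}$ all equal $e/6$. Then \eqref{eq:chi} gives $\chi_k(\sigma)=e(k+5-2\lambda)/12$.
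\end{proof}

\section{Arbitrary dimension}\label{sec:arb}
We now allow any local type, and keep the notation of Subsection \ref{subsec:type}. The variety $\wX$ is algebraic, but the bundle $\cV$ on $\wX\times\PP^1$ is only holomorphic. We will show that it has a Chern class which survives the removal of any proper algebraic subset of $\wX$. Cohomology is taken in the classical topology, and $\int$ denotes integration along the fiber.

\begin{prop}\label{prop:theta}
Each component of $\wX$ contains a nonempty Zariski open set $U$, carrying a class $\theta\in H^2(U,\Q)$, such that the following hold:
\begin{enumerate}
\item $\int_{\PP^1}\ch(\cV)=\deg\cV^0-\theta$ in $H^*(U,\Q)$.
\item The restriction of $\theta^g$ to each nonempty Zariski open subset of $U$ is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
Begin with any nonempty affine open subset $U$ of the component. Let $A$ be its coordinate ring and $K$ its function field.

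\textbf{Passage to a closed surface.} Let $P$ be the complement in $\PP^1$ of three small open disks around the points of $\PP^1\setminus Y$. The family of representations is a local system of free $A$-modules on $P$. Near $\partial P$, the $g_\gamma$ identify it with the constant family defined by $\rho^0$. Glue to $P$ an oppositely oriented copy of $P$ which carries that constant family. We obtain a closed oriented surface $\Sigma$ and a homomorphism $r:\pi_1(\Sigma)\to GL_d(A)$.

Any such pair $(\Sigma,r)$ defines a smooth vector bundle $E_r$ on $U\times\Sigma$, and so a class
\[
I(r)=\int_\Sigma\ch(E_r)\in H^*(U,\Q).
\]
In the case at hand, choose a smooth connection on $\cV^0$, and a smooth connection on $\cV$ which agrees with it over a neighborhood of the closed disks. These glue to a connection on $E_r$. Comparing Chern-Weil forms, we get
\begin{equation}\label{eq:double}
I(r)=\int_{\PP^1}\ch(\cV)-\int_{\PP^1}\ch(\cV^0)=\int_{\PP^1}\ch(\cV)-\deg\cV^0.
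\end{equation}

A pair $(\Sigma,r)$ also defines an algebraic $2$-form $\omega(r)$ on $U$, as follows. The map $\gamma\mapsto d\gamma\,\gamma^{-1}$ is a $1$-cocycle of the discrete group $GL(A)=\bigcup_nGL_n(A)$, with values in matrices of $1$-forms. Its cup square, formed with the trace and the wedge product, lies in $H^2(GL(A),\Omega^2_A)$. We let $\omega(r)$ be its value on $r_*[\Sigma]$. On two tangent vectors, $\omega(r)$ is twice the cup product of the corresponding classes in $H^1(\Sigma,\ad r)$, as in \cite{Go}. For our pair these classes are the $[\zeta_v]$, extended by zero. Hence
\[
\omega(r)(v,v')=\pm2\int_Y\tr(\zeta_v\wedge\zeta_{v'}).
\]
By \eqref{eq:tangent} and \eqref{eq:2g} this form has rank $2g$, so that
\begin{equation}\label{eq:nonzero}
\omega(r)^g\neq0\quad\text{as a differential form.}
\end{equation}

\textbf{Reduction to tori.} Both $I(r)$ and $\omega(r)$ depend only on the class $r_*[\Sigma]\in H_2(GL(A),\Z)$, and they do so additively. For $\omega$ this is the definition. For $I$ it follows from Stokes' theorem, because second homology coincides with oriented bordism in dimension two, and adding a trivial summand to $E_r$ does not alter $I(r)$.

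Next, $GL(K)=SL(K)\rtimes K^\times$ and $SL(K)$ is perfect. So $H_2(GL(K),\Z)$ is generated by the images of $H_2(K^\times,\Z)=\bigwedge^2K^\times$ and $H_2(SL(K),\Z)=K_2(K)$. The group $K_2$ of a field is generated by the Steinberg symbols $\{a,b\}$. Up to sign, $\{a,b\}$ is the class of a $2$-torus with the commuting holonomies $\diag(a,a^{-1},1)$ and $\diag(b,1,b^{-1})$ \cite[\S\S5, 8, 9]{Mi}. Thus $H_2(GL(K),\Z)$ is generated by tori with diagonal holonomy.

Homology commutes with direct limits. After shrinking $U$, we may therefore write $r_*[\Sigma]$ as a sum of such tori in $H_2(GL(A),\Z)$. Since $I$ and $\omega$ are also additive in direct sums, it remains to evaluate them on a torus with rank one holonomies $a,b\in A^\times$.

In that case $E_r$ is a line bundle, and
\[
c_1(E_r)=\pm\left(\left[\frac{d\log a}{2\pi i}\right]\xi_1+\left[\frac{d\log b}{2\pi i}\right]\xi_2\right),
\]
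where $\xi_1,\xi_2$ is the standard basis of the first cohomology of the torus. Only the term $c_1^2/2$ of the Chern character has a nonzero integral. So $I=\pm(2\pi i)^{-2}[d\log a\wedge d\log b]$, while $\omega=\pm2\,d\log a\wedge d\log b$, and the signs do not depend on $a$ and $b$. For the original pair $(\Sigma,r)$ we conclude that there are units $a_i,b_i\in A^\times$ with
\begin{equation}\label{eq:log}
\omega(r)=2\sum_id\log a_i\wedge d\log b_i,\qquad I(r)=\pm\frac{[\omega(r)]}{2(2\pi i)^2}.
\end{equation}
Put $\theta=-I(r)$. It lies in $H^2(U,\Q)$, and (1) follows from \eqref{eq:double}.

\textbf{Nonvanishing.} Let $U'\subset U$ be nonempty and Zariski open. Choose a smooth projective compactification of $U'$ whose boundary has normal crossings. By \eqref{eq:log}, the form $\omega(r)^g$ has logarithmic poles along the boundary. A theorem of Deligne \cite[Cor 3.2.13(ii)]{De} says that the logarithmic Hodge-de Rham spectral sequence degenerates at $E_1$. In particular, the global logarithmic forms inject into $H^*(U',\C)$. So (2) follows from \eqref{eq:nonzero}.
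\end{proof}

\begin{thm}\label{thm:dense}
Let $X$ be the variety of Schur representations of any given local type, and let $k$ be a weight. Suppose that $a,b$ are positive integers with
\[
a-b=\chi_k,\qquad ab\leq g.
\]
Then the set $N=\{\rho\in X\mid\dim\cH(k,\rho,\up)\geq a\}$ is Zariski dense in every component $X_1$ of $X$. If moreover $N$ has pure codimension $ab$ in some nonempty Zariski open subset of $X_1$, then one of its irreducible analytic components in that subset is already Zariski dense in $X_1$.
\end{thm}

\begin{proof}
We work on $\wX$. Let $U$ be any nonempty Zariski open subset of the set furnished by Proposition \ref{prop:theta}. Its homology is finitely generated, so there is a relatively compact open set $B\subset U$ for which $H^*(U,\Q)\to H^*(B,\Q)$ is injective.

Let $Z$ be a sum of $n$ distinct points of $Y$, and $\pi:B\times\PP^1\to B$ the projection. For $n$ large, $\cV(Z)$ has no $H^1$ on any fiber of $\pi$. Evaluation along $Z$ is then a map of vector bundles
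\[
\delta:E=\pi_*\cV(Z)\longrightarrow E'=\pi_*\bigl(\cV(Z)|_Z\bigr),
\]
whose kernel and cokernel at $x$ are $H^0(\cV_x)$ and $H^1(\cV_x)$. The bundle $E'$ is trivial. The Grothendieck-Riemann-Roch formula gives
\[
\ch(E)=\int_{\PP^1}\ch(\cV)+(n+1)d=\operatorname{rank}E-\theta.
\]
(In the present holomorphic setting, that formula follows from the standard resolution $0\to E''\boxtimes\cO(-1)\to E\boxtimes\cO\to\cV(Z)\to0$, which exists for large $n$.) So the total Chern class of $E'-E$ is $e^\theta$.

The Porteous class of the locus where $\ker\delta$ has dimension at least $a$ is therefore
\begin{equation}\label{eq:porteous}
\det\left(\frac{\theta^{\,b+j-i}}{(b+j-i)!}\right)_{1\leq i,j\leq a}=\left(\prod_{i=0}^{a-1}\frac{i!}{(b+i)!}\right)\theta^{ab};
\end{equation}
see \cite[Chs II and VII]{ACGH}. This class vanishes if the locus is empty. If the locus has pure codimension $ab$, it is the class of the locus, counted with multiplicities. Since $ab\leq g$, Proposition \ref{prop:theta} and the choice of $B$ show that \eqref{eq:porteous} is nonzero. Hence $N$ meets $U$, and as $U$ was arbitrary, $N$ is Zariski dense.

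For the last assertion, take $U$ so small that $N\cap U$ has pure codimension $ab$. Only finitely many of its irreducible components meet $B$, say $N_1,\dots,N_l$. By \eqref{eq:porteous}, $\theta^{ab}$ is a linear combination of the classes $[N_i]$ on $B$, and hence also on $U$. If no $N_i$ were Zariski dense, then $\theta^{ab}$ would vanish on the nonempty complement of their Zariski closures. This contradicts Proposition \ref{prop:theta}.
\end{proof}

For irreducible representations, Corollary \ref{cor:bound} shows that the condition $ab\leq g$ is also necessary when $a=1$ or $b=1$. This is enough to settle the question of the minimal weight.

\begin{thm}\label{thm:min}
Let $X_1$ be a component of the variety of irreducible representations of a given local type, of dimension $d\geq2$. A weight $k$ is the minimal weight of $\cH(\rho,\up)$ for some $\rho\in X_1$ if, and only if,
\begin{equation}\label{eq:min}
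\chi_{k-2}\leq0,\qquad\chi_{k-2}<\chi_k,\qquad\chi_k\geq1-g.
\end{equation}
For each such $k$ the following hold:
\begin{enumerate}
\item The $\rho\in X_1$ of minimal weight $k$ form a locally closed analytic subset of pure codimension $\max(0,1-\chi_k)$, which is Zariski dense in $X_1$.
\item Let $K_0\subset\C$ be a countable algebraically closed field of definition for $X_1$, and suppose that $\rho\in X_1$ lies on no proper subvariety defined over $K_0$. Then some conjugate of $\rho$ under $\mathrm{Aut}(\C/K_0)$ has minimal weight $k$.
\end{enumerate}
\end{thm}

\begin{proof}
A form killed by the modular derivative is a constant vector times a power of $\eta$. Since $\rho$ is irreducible and $d\geq2$, the derivative is thus injective on the forms for $(\rho,\up)$, and on the cusp forms for its dual. So $h^0$ does not decrease, and $h^1$ does not increase, from weight $k-2$ to weight $k$. In particular $\chi_{k-2}\leq\chi_k$, and in case of equality $h^0$ is the same in both weights.

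Let $N_k$ be the set of $\rho\in X_1$ with $\cH(k,\rho,\up)\neq0$. Then $N_{k-2}\subset N_k$, and $\rho$ has minimal weight $k$ exactly when it lies in $N_k\setminus N_{k-2}$. If such a $\rho$ exists, then $\chi_{k-2}\leq\dim\cH(k-2,\rho,\up)=0$. The second inequality in \eqref{eq:min} follows from the previous paragraph, and the third from Corollary \ref{cor:bound}.

Conversely, assume \eqref{eq:min}. If $\chi_k>0$, then $N_k=X_1$. If $\chi_k\leq0$, apply Lemma \ref{lem:codim}, and Theorem \ref{thm:dense} with $a=1$ and $b=1-\chi_k$. In either case $N_k$ has pure codimension $\max(0,1-\chi_k)$, and it has an irreducible component $N'$ which is Zariski dense. By Lemma \ref{lem:codim}, the set $N_{k-2}$ is empty or has the strictly larger codimension $1-\chi_{k-2}$. So it is nowhere dense in $N_k$, which proves (1).

The set $N_{k-2}$, and each of the countably many proper subvarieties defined over $K_0$, meets $N'$ in a proper analytic subset. By Baire's theorem, some $\rho'\in N'$ avoids all of them. Then $\rho'$ has minimal weight $k$. Both $\rho$ and $\rho'$ are generic points of $X_1$ over $K_0$, so they are conjugate under $\mathrm{Aut}(\C/K_0)$.
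\end{proof}

The classification in \cite{Ma} is built on the modules which are cyclic over the ring of modular differential operators, these being the ones which arise from monic modular differential equations.

\begin{cor}\label{cor:cyclic}
Suppose that $\rho$ is irreducible and $T$-unitarizable, of dimension $d\geq2$, and that $\cH(\rho,\up)$ is cyclic. Then the $\rho'$ for which $\cH(\rho',\up)$ is cyclic are Zariski dense among the irreducible representations with the local type of $\rho$.
\end{cor}

\begin{proof}
The minimal weight of a cyclic module is $k_0=12\tr\Lambda/d+1-d$ \cite[Thm 3]{MM}. So $k_0$ satisfies \eqref{eq:min}, and by Theorem \ref{thm:min} a Zariski dense set of $\rho'$ have a nonzero form $F$ of weight $k_0$. The modular Wronskian of such an $F$ is a nonzero constant multiple of $\eta^{24\tr\Lambda}$ \cite{M}. By Cramer's rule, $F$ and its first $d-1$ modular derivatives generate $\cH(\rho',\up)$.
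\end{proof}

\section{The range of the algebraic classification}\label{sec:range}
Call a class $\mathcal C$ of representations \textbf{closed} if, together with $\rho$, it contains all subquotients of $\rho$ and all representations of the same local type. For example, the representations of dimension at most $d$ form a closed class. So do those for which $\rho(T)$ satisfies a given polynomial, and so do the $T$-unitarizable ones. Any intersection of closed classes is closed.

A function on a variety is \emph{constructible} if the variety is a finite union of Zariski locally closed sets, on each of which the function is constant. Any rule which computes a dimension from finitely many polynomial equations and inequations in the entries of $\rho$ defines such a function.

\begin{thm}\label{thm:dichotomy}
For a closed class $\mathcal C$ and a weight $k$, the following are equivalent:
\begin{enumerate}
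\item $\dim\cH(k,\rho,\up)=\max_{\sigma\subseteq\rho}\chi_k(\sigma)$ for all $\rho\in\mathcal C$.
\item For each local type in $\mathcal C$, the function $\rho\mapsto\dim\cH(k,\rho,\up)$ is constructible on the variety of representations of that type.
\item Each $\rho\in\mathcal C$ which is balanced in weight $k$ satisfies $|\chi_k(\rho)|\geq g(\rho)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a local type. The pairs $(\rho,\sigma)$ with $\sigma\subseteq\rho$ form a variety which is projective over the variety of all $\rho$ of that type. On it $\chi_k(\sigma)$ is locally constant, since it depends only on the characteristic polynomials of $\sigma(S)$, $\sigma(ST)$ and $\sigma(T)$, and these lie in a finite set. Hence $\mu_k$ is upper semicontinuous in the Zariski topology, and the balanced representations form a Zariski open set. In particular, (1) implies (2).

Suppose that (3) fails for $\rho$. Apply Theorem \ref{thm:dense}, with $\{a,b\}=\{1,|\chi_k|+1\}$ ordered so that $a-b=\chi_k$. It yields a balanced $\rho'$ of the same local type with $h^0(\rho')>\max(0,\chi_k)=\mu_k(\rho')$. So (1) implies (3).

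Suppose finally that (1) fails, and let $\rho\in\mathcal C$ be special of least dimension. By Lemma \ref{lem:minimal}(2), $\rho$ is balanced and $|\chi_k|<g$, so (3) fails. Let $U$ be the set of balanced representations in the component of $X$ through $\rho$. By minimality, Lemma \ref{lem:minimal}(1) applies to every member of $U$. Lemma \ref{lem:codim} then shows that $h^0=\max(0,\chi_k)$ outside a nowhere dense analytic subset of $U$, and so on a Zariski dense set. By Theorem \ref{thm:dense}, we also have $h^0>\max(0,\chi_k)$ on a Zariski dense subset of $U$. A constructible function on the irreducible variety $U$ is constant on a nonempty Zariski open set. Hence (2) fails as well.
\end{proof}

\appendix
\section{An example in dimension six}
The Appendix of \cite{Ma} shows, by adding multiples of $\Delta$ to a differential operator of order six, that $\rho(T)$ no longer determines $\rho$ up to finitely many choices in dimension six. The same operators show that Theorem \ref{thm:five} is sharp.

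Let $\up$ be trivial. Choose distinct $\lambda_1,\dots,\lambda_6\in(0,1)$ with sum $5/2$, such that no nonempty proper subsum lies in $\frac1{12}\Z$. There is a monic modular differential equation of order six and weight $0$ with these indicial roots \cite[Sec 2]{Ma}. Let $\rho^0$ be its monodromy representation. Its solutions vanish to the orders $0,1,\dots,5$ at each point of $\HH$, so $s_j=3$ and $r_j=2$. Thus
\[
g=1,\qquad\chi_k=k/2\quad(k\in2\Z).
\]
Every representation of this local type is irreducible, because the determinant of a subrepresentation takes $T$ to a twelfth root of unity.

By Corollary \ref{cor:six}, such a representation has $\dim\cH(k,\rho,\mathbf1)=\max(0,k/2)$ for even $k\neq0$. By Corollary \ref{cor:bound}, the dimension in weight $0$ is $0$ or $1$. Both $k=0$ and $k=2$ satisfy \eqref{eq:min}, so Theorem \ref{thm:min} gives the following.

\begin{prop}
Exactly two Hilbert-Poincar\'e series occur for the local type of $\rho^0$, namely
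\[
\frac{1+t^2+t^4+t^6+t^8+t^{10}}{(1-t^4)(1-t^6)}\qquad\text{and}\qquad\frac{t^2+2t^4+2t^6+t^8}{(1-t^4)(1-t^6)}.
\]
Each occurs on a Zariski dense set of irreducible, $T$-unitarizable representations. There are two representations of this local type, conjugate under an automorphism of $\C$, of which one has the first series and the other the second.\qed
\end{prop}

\end{document}
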